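# A short proof of the one-sided Frostman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ proved that a weighted $\ell^2$ bound on only the negative Fourier coefficients of a nonzero distribution on the circle gives a lower bound for the Hausdorff dimension of its support. We give an elementary proof, about a page long, by testing the distribution against one explicit function. A variant of the test function gives a sharper conclusion in terms of Hausdorff measure.

## 1. Introduction

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. For a distribution $S$ on $\mathbb T$ put $\widehat S(n)=\langle S,z^{-n}\rangle$. We write $\dim$ for Hausdorff dimension and $\Lambda_h$ for Hausdorff measure with gauge $h$.

**Theorem 1** (Kozma–Olevskiĭ [KO1, Theorem 1]). *Let $0<\alpha\le1$. Suppose that a compact set $K\subset\mathbb T$ supports a nonzero distribution $S$ with*
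$$
\sum_{n\ge1}\frac{|\widehat S(-n)|^2}{n^{1-\alpha}}<\infty. \tag{1}
$$
*Then $\dim K\ge\alpha$.*

### Previous work

With a two-sided sum in (1), this is the classical theorem of Frostman and Beurling [Beu]. The only earlier proof of Theorem 1 that I know is the original one [KO1], also surveyed in [KO2]. It has three parts.

1. Brownian images are used to construct a Salem set with controlled Minkowski dimension.
2. Convolution with a measure on that set, and a dimension inequality for sumsets, reduce the theorem to $\alpha=1$.
3. The case $\alpha=1$ is deduced from a Phragmén–Lindelöf theorem of Dahlberg [D] and Berman [Ber].

For $\alpha=1$, the last part gives the stronger conclusion $\Lambda_{t\log(1/t)}(K)>0$. Kozma and Olevskiĭ show by an example that this gauge is sharp.

Recently Bergqvist, Limani and Malman [BLM, Theorem 2.2] treated the case where $S$ is a *measure*. Using potential theory and simultaneous approximation, they proved that $K$ then has positive capacity. Their weights include those in (1) with $\alpha<1$. That statement does not cover general distributions, for which the derivatives of the test functions must also be controlled.

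### What is new

Section 2 proves Theorem 1 for arbitrary distributions and for all $\alpha\in(0,1]$ at once. None of the three parts above is needed, and neither are capacities, equilibrium measures or the two-sided theorem. Beyond the definitions, the tools are the chain rule, the Cauchy–Schwarz inequality and Parseval's identity.

Section 3, which is not needed for Theorem 1, shows that the same method gives $\Lambda_{(t\log(1/t))^\alpha}(K)>0$. For $\alpha=1$ this recovers the sharp result of [KO1]. For $\alpha<1$ it appears to be new.

### Ideas used

Proving uniqueness by means of analytic functions that are close to $1$ in norm but small on a given set is the method of simultaneous approximation; see Khrushchev [Kh] and [BLM]. Outer functions with boundary zeros of high or infinite order go back to Carleson [C] and Taylor–Williams [TW]. For their use as cut-off functions, see [Kh] and [LM]. Exponentials of analytic potentials are a classical device in Dirichlet spaces [C, BC]. The estimate in Step 2 is in the spirit of smooth truncation of potentials [AH, Chapter 3]. No result from these works is used below.

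The point of our construction is to place the charges of the potential at the finitely many *endpoints of a cover* of $K$. The test function then vanishes to infinite order at these endpoints, so it can be cut off there at no cost.

## 2. Proof of Theorem 1

Let $S$ be supported on $K$ and satisfy (1), and suppose that $\dim K<\alpha$. We show that $\widehat S(0)=0$. This suffices: each $z^{-m}S$, $m\in\mathbb Z$, satisfies the same hypotheses, so $\widehat S(m)=0$ for all $m$, and $S=0$.

Fix $\beta$ and $\gamma$ with
$$\dim K<\beta<\gamma<\alpha .$$
Like every distribution on $\mathbb T$, $S$ satisfies $|\langle S,f\rangle|\le C\|f\|_{C^N}$ for some $N$ and all $f\in C^\infty(\mathbb T)$. The constants $C,C_k$ below do not depend on $\varepsilon$ or on the cover.

### The test function

Let $0<\varepsilon<1$. Cover $K$ by finitely many open arcs $I$ with $\sum|I|^\beta<\varepsilon$. Since $(x+y)^\beta\le x^\beta+y^\beta$, we may merge overlapping arcs and assume that the arcs are disjoint. Let $U$ be their union and $E$ the set of their endpoints.

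In sums over $a$, each arc $I$ contributes its two endpoints $a$, with $r_a=|I|$. Thus $\sum_a r_a^\beta<2\varepsilon$. On $\overline{\mathbb D}\setminus E$ define, using the principal branch,
$$
v(z)=\sum_a\frac{r_a^\beta}{(1-\bar az)^\gamma},\qquad
V(z)=\sum_a\frac{r_a^\beta}{|z-a|^\gamma},\qquad
\varphi=e^{-v}.
$$
Since $\operatorname{Re}(1-\bar az)>0$, every term of $v$ has argument between $-\pi\gamma/2$ and $\pi\gamma/2$. Hence
$$
|\varphi|\le e^{-cV},\qquad c=\cos(\pi\gamma/2)>0. \tag{2}
$$
Setting $\varphi=0$ on $E$ makes $\varphi$ continuous on $\overline{\mathbb D}$. It is analytic in $\mathbb D$, so its Fourier series on $\mathbb T$ is its Taylor series. Also $\varphi(0)\ge e^{-2}$.

### Step 1: $|\langle S,\varphi\rangle|\le C\varepsilon$

For $z=e^{it}\notin E$, write $\delta=\min_a|z-a|\le2$ and $\partial=d/dt$. For $k\ge1$, termwise differentiation gives $|\partial^kv|\le C_k\delta^{-\gamma-k}$, which is at most a constant times $\delta^{-2k}$. By the chain rule, $\partial^k\varphi/\varphi$ is a fixed linear combination of products $\partial^{k_1}v\cdots\partial^{k_j}v$ with $k_i\ge1$ and $k_1+\dots+k_j=k$. Therefore
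$$
|\partial^k\varphi|\le C_k\,\delta^{-2k}|\varphi|\qquad(k\ge0). \tag{3}
$$
Near an endpoint $a$ we have $V\ge r_a^\beta\delta^{-\gamma}$, so by (2) and (3) all derivatives of $\varphi$ tend to $0$ at $a$. Hence both $\varphi$ and $\mathbf 1_U\varphi$ belong to $C^\infty(\mathbb T)$.

Now let $z$ lie in an arc $I$ of the cover. The arcs are disjoint, so $\delta$ is the distance from $z$ to an endpoint of $I$. Thus $\delta\le|I|<\varepsilon$ and
$$V(z)\ge|I|^\beta\delta^{-\gamma}\ge\delta^{-(\gamma-\beta)}.$$
Since $\gamma>\beta$, it follows that on $U$, for $0\le k\le N$,
$$
|\partial^k\varphi|\le C_k\,\delta^{-2k}\exp\big(-c\,\delta^{-(\gamma-\beta)}\big)\le C\delta\le C\varepsilon .
$$
The smooth functions $\varphi$ and $\mathbf 1_U\varphi$ agree on the neighbourhood $U$ of the support of $S$. So
$$
|\langle S,\varphi\rangle|=|\langle S,\mathbf 1_U\varphi\rangle|\le C\|\mathbf 1_U\varphi\|_{C^N}\le C\varepsilon. \tag{4}
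$$

### Step 2: $\sum_{n\ge1}n^{1-\alpha}|\widehat\varphi(n)|^2\le C\varepsilon$

In $\mathbb D$, the Cauchy–Schwarz inequality gives
$$
|v'|^2\le\Big(\sum_a\frac{r_a^\beta}{|z-a|^{\gamma+1}}\Big)^2\le V\sum_a\frac{r_a^\beta}{|z-a|^{\gamma+2}} .
$$
By (2), $V|\varphi|^2\le Ve^{-2cV}\le C$. Since $\varphi'=-v'\varphi$ and $1-|z|\le|z-a|$, we obtain
$$
\int_{\mathbb D}|\varphi'|^2(1-|z|)^\alpha\,dA
\le C\sum_a r_a^\beta\int_{\mathbb D}|z-a|^{\alpha-\gamma-2}\,dA\le C\varepsilon .
$$
Here $dA$ is area measure, and the integrals converge because $\gamma<\alpha$. By Parseval's identity, the left side equals
$$
2\pi\sum_{n\ge1}n^2|\widehat\varphi(n)|^2\int_0^1s^{2n-1}(1-s)^\alpha\,ds .
$$
The range $\frac1{4n}\le1-s\le\frac1{2n}$ contributes at least $e^{-1}(4n)^{-1-\alpha}$ to the last integral. Hence
$$
\sum_{n\ge1}n^{1-\alpha}|\widehat\varphi(n)|^2\le C\varepsilon. \tag{5}
$$

### Conclusion

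The Fourier series of $\varphi$ converges in $C^\infty(\mathbb T)$ and has no negative frequencies. Therefore
$$
\langle S,\varphi\rangle=\widehat S(0)\varphi(0)+\sum_{n\ge1}\widehat S(-n)\widehat\varphi(n).
$$
By (4), the left side is $O(\varepsilon)$. By (1), (5) and Cauchy–Schwarz, the sum on the right is $O(\sqrt\varepsilon)$. Since $\varphi(0)$ is bounded below, $|\widehat S(0)|\le C\sqrt\varepsilon$. Letting $\varepsilon\to0$ gives $\widehat S(0)=0$. $\qquad\blacksquare$

## 3. A complement: Hausdorff measure

**Theorem 2.** *Under the hypotheses of Theorem 1, $\Lambda_h(K)>0$ for $h(t)=(t\log(1/t))^\alpha$.*

*Proof.* Suppose that $\Lambda_h(K)=0$. For each small $\varepsilon$ we construct a function $\varphi$, analytic in $\mathbb D$, continuous on $\overline{\mathbb D}$ and smooth on $\mathbb T$, that satisfies (4), (5) and $\varphi(0)\ge e^{-3}$. Then $S=0$ follows as before.

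On $(0,1/e]$ the function $h$ increases, while $h(t)/t$ decreases and is at least $1$. In particular, $h$ is subadditive there. So for $\varepsilon<1/e$ we can again cover $K$ by finitely many disjoint open arcs with
$$\sum|I|\le\sum h(|I|)<\varepsilon .$$
Keep the notation $U,E,r_a,\delta,N$, and put
$$
M=2N+1,\qquad n_a=\lceil M\log_2(1/r_a)\rceil\ge M,\qquad \rho_a=n_ar_a .
$$
Then $\sum_a\rho_a^\alpha\le C\varepsilon$. Take $\varepsilon$ so small that this sum is at most $1$.

If $\alpha<1$, fix $\gamma\in(\alpha,1)$ and let $u_a(w)=(\rho_a/w)^\gamma$. If $\alpha=1$, let $u_a(w)=\rho_aw^{-1/2}$. Define
$$
\varphi=\prod_a\varphi_a,\qquad
\varphi_a(z)=\Big(\frac{w}{w+2r_a}\Big)^{n_a}e^{-u_a(w)},\qquad w=1-\bar az .
$$
On $\overline{\mathbb D}\setminus\{a\}$ we have $\operatorname{Re}w>0$. Hence $|w+2r_a|\ge\max(|w|,2r_a)$, and $\operatorname{Re}u_a\ge c|u_a|$ for a fixed $c>0$. In particular,
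$$
|\varphi_a|\le1,\qquad \varphi(0)\ge\exp\Big(-3\sum_a\rho_a^\alpha\Big)\ge e^{-3}. \tag{6}
$$
We also have
$$
\frac{d}{dw}\log\varphi_a=\frac{2\rho_a}{w(w+2r_a)}-u_a'(w). \tag{7}
$$

*Proof of (4).* By (7), $|\partial^k\log\varphi_a|\le C_k\rho_a^\alpha|w|^{-k-1}$ on $\mathbb T\setminus E$ for $k\ge1$. Summing over $a$ and applying the chain rule gives (3) again. Because of the factors $e^{-u_a}$, all derivatives of $\varphi$ tend to $0$ at $E$. So $\varphi$ and $\mathbf 1_U\varphi$ are smooth.

If $z$ lies in an arc of the cover and $a$ is the nearer endpoint of that arc, then $\delta\le r_a<\varepsilon$ and
$$
|\varphi(z)|\le\Big(\frac{\delta}{2r_a}\Big)^{n_a}\le\Big(\frac{\delta}{r_a}\Big)^M2^{-n_a}\le\delta^{2N+1}.
$$
With (3), this gives $\|\mathbf 1_U\varphi\|_{C^N}\le C\varepsilon$, and (4) follows.

*Proof of (5).* If $\alpha=1$, Parseval's identity and (6) give
$$\sum_{n\ge1}|\widehat\varphi(n)|^2\le1-\varphi(0)^2\le C\varepsilon .$$

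Let $\alpha<1$. Since $|\varphi_a|\le1$, the product rule gives $|\varphi'|\le\sum_a|\varphi_a'|$, and Cauchy's estimate gives $|\varphi'|\le(1-|z|)^{-1}$. Thus, with $d\nu=(1-|z|)^{\alpha-1}dA$,
$$
\int_{\mathbb D}|\varphi'|^2(1-|z|)^\alpha\,dA\le\sum_a\int_{\mathbb D}|\varphi_a'|\,d\nu. \tag{8}
$$
Put $x=\rho_a/|z-a|$. By (7),
$$
|\varphi_a'(z)|\le\frac{(2x+x^\gamma)e^{-cx^\gamma}}{|z-a|}\le C\,\frac{\min(1,x^\gamma)}{|z-a|}.
$$
Also $\nu\{z\in\mathbb D:|z-a|\le R\}\le CR^{1+\alpha}$ for all $R>0$. Summing over the annuli $2^{j-1}\rho_a<|z-a|\le2^j\rho_a$, and using $0<\alpha<\gamma$, we get
$$
\int_{\mathbb D}|\varphi_a'|\,d\nu\le C\rho_a^\alpha\sum_{j\in\mathbb Z}2^{j\alpha}\min(1,2^{-j\gamma})\le C\rho_a^\alpha .
$$
So the left side of (8) is at most $C\varepsilon$, and (5) follows by Parseval's identity as in Step 2. $\qquad\blacksquare$

For $\alpha=1$ the gauge is sharp, by the example in [KO1, Theorem 3], which we do not reprove. We make no claim of sharpness for $\alpha<1$.
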